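\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Arithmetic matroids, successive minima\\ and discrete monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete monotonicity property, proposed by Malikiosis as a route to the Betke--Henk--Wills conjecture, fails in every rank at least four. The counterexamples are lattice polytopes, built by a cyclic rule for choosing representatives of residue classes.

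We also answer his simultaneous translation problem and, using the multiplicities of an arithmetic matroid, we prove for all lattice zonotopes the bounds on Ehrhart coefficients considered by Bey, Henk, Henze and Linke.
\end{abstract}

\maketitle

\section*{Introduction}

How many residue classes can a convex body reach?

Take a convex body $K\subseteq\R^k$, reduce its integer points modulo $r$, and call $\nu_r(K)$ the proportion of the $r^k$ classes that occur. When $r$ grows the torus gets larger while $K$ stays the same, so one expects $\nu_r(K)$ to go down. For volumes this is a classical fact, and it is the heart of Minkowski's second theorem on successive minima.

In 1993 Betke, Henk and Wills \cite{BHW} conjectured a version of Minkowski's theorem in which the volume is replaced by the number of lattice points (see Section 1.2). They proved it in the plane, and Malikiosis proved it in dimension three \cite{Ma} and for ellipsoids \cite{Ma2}. Weaker bounds in all dimensions appear in \cite{He}, \cite{Ma}, \cite{FL} and \cite{To}; see \cite{AH} for a survey.

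In \cite{Ma} Malikiosis isolated two statements, either of which would imply the conjecture. The first is the \emph{discrete monotonicity property}, which says that the expectation above is correct. Very recently Xue \cite{Xu} proved it in rank at most two. The second is a positive answer to a \emph{simultaneous translation problem}. A third approach, due to Bey, Henk, Henze and Linke \cite{BHHL}, compares the coefficients of the Ehrhart polynomial one at a time with the successive minima. They carried it out for parallelepipeds, but for general zonotopes they lost a factor that grows with the dimension.

Our treatment of zonotopes draws on the work of D'Adderio and Moci on \emph{arithmetic matroids} \cite{DM}. They enrich the matroid of a list of integer vectors with a \emph{multiplicity function}, and they extend Crapo's theory of activities \cite{Cr} by localizing it. Each point of a toric arrangement has its own list of vectors, and a fixed order decides which members of that list are active.

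Our choice of representatives of residue classes resembles this recipe, with a different notion of activity. A class is a torsion point of a torus, its local list consists of the coordinates where the representative is ambiguous, and the active elements resolve the ambiguity.

The outcome is our main result: \emph{the discrete monotonicity property is false}. For all $r,k\geq2$ we construct a lattice polytope in $\R^k$ that misses a class modulo $r$, but only $k+1$ classes modulo $r+1$, which is the least possible number (\textbf{Theorem \ref{thm:main}}). In dimension four this gives
$$
\nu_2\leq\frac{15}{16}<\frac{76}{81}=\nu_3.
$$
In high dimension $\nu_r$ can be almost $0$ while $\nu_{r+1}$ is almost $1$, and there are origin-symmetric counterexamples too (\textbf{Theorem \ref{thm:strong}}).

The multiplicities themselves appear in the other two results. The translation problem has a positive answer only in the trivial case when one modulus divides the other (\textbf{Theorem \ref{thm:translation}}). In contrast, the coefficientwise inequalities hold for every lattice zonotope, with no loss (\textbf{Theorem \ref{thm:zonotope}}).

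We do not decide the Betke--Henk--Wills conjecture itself, nor discrete monotonicity in rank three.

\bigskip

Here is the plan of the paper.

The first section collects definitions and the results that we quote.

The second section explains what a counterexample has to achieve, and introduces local lists and local activity. The third section contains the proof of the main result.

The fourth section deals with the translation problem.

In the fifth section we bound the Ehrhart coefficients of zonotopes, starting with molecules and passing then to the general case.

The last section is a remark on what remains of the conjecture.

\section{Residues and multiplicities: definitions and examples}

\subsection{Some conventions}

A \emph{convex body} is a compact convex set with nonempty interior. For $K\subseteq\R^d$ we set $G(K):=|K\cap\Z^d|$. We write $[n]:=\{1,\dots,n\}$, we denote the unit vectors by $e_i$, and $\one_F$ is the indicator vector of a set $F$.

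If $L\subseteq\R^d$ is a rational subspace, volumes in $L$ and in its translates are normalized by the lattice $L\cap\Z^d$, and volumes in $\R^d/L$ by the image of $\Z^d$. With these normalizations Fubini's theorem holds with no extra factor.

\subsection{Successive minima}

Let $C=-C$ be a convex body in a rational subspace. Its $j$-th \emph{successive minimum} $\lambda_j(C)$ is the least $\lambda$ such that $\lambda C$ contains $j$ linearly independent integer vectors. For any convex body $K$ we set
$$
\ell_j(K):=1/\lambda_j(K-K).
$$
Thus $\ell_1\geq\ell_2\geq\cdots$, and $\ell_j(K)=2/\lambda_j(K)$ when $K=-K$.

We use Minkowski's second theorem in the following form (see \cite[Section 3]{AH}).

\begin{Thm}[Minkowski]\label{thm:minkowski}
Every convex body $K\subseteq\R^d$ satisfies $\vol(K)\leq\ell_1(K)\cdots\ell_d(K)$.
\end{Thm}

The conjecture of Betke, Henk and Wills, extended to non-symmetric bodies in \cite{Ma}, states that
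\begin{equation}\label{eq:bhw}
G(K)\leq\prod_{j=1}^d\lfloor \ell_j(K)+1\rfloor.
\end{equation}

\subsection{Discrete monotonicity}

Let $\Gamma\subseteq\Z^d$ be a subgroup of rank $k$, and let $D(K,r\Gamma)$ be the number of cosets of $r\Gamma$ in $\Z^d$ that meet $K$. The body $K$ has the \emph{discrete monotonicity property} for $\Gamma$ if the sequence
$$
D(K,r\Gamma)/r^k,\qquad r=1,2,3,\dots,
$$
is nonincreasing. If this holds for all $\Gamma$, then $K$ satisfies \eqref{eq:bhw}, by \cite{Ma}. It always holds when $k\leq2$, by \cite{Xu}.

All our examples have $d=k$ and $\Gamma=\Z^k$, and we write
$$
\nu_r(K):=D(K,r\Z^k)/r^k.
$$

\begin{Ex}
An interval with $a$ integer points has $\nu_r=\min(1,a/r)$, which is nonincreasing. Moreover, if $r$ divides $q$, then $\nu_q\leq\nu_r$ for every set, convex or not, since a class modulo $r$ splits into $(q/r)^k$ classes modulo $q$.
\end{Ex}

\subsection{Arithmetic matroids}

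We only need the arithmetic matroids represented by a finite list $X$ of vectors spanning $\R^d$ and lying in $\Z^d$. The \emph{multiplicity} $m(A)$ of a sublist $A$ is the index of the group generated by $A$ in $\Z^d\cap\spn A$. If $A$ is independent, this is the greatest common divisor of its maximal minors. Hence a prime divides $m(A)$ exactly when $A$ becomes dependent modulo that prime.

A list is a \emph{molecule}, in the terminology of \cite{DM}, if it has only one basis. The molecules that we meet are just linearly independent lists.

Each $v\in X$ is a character of the torus $\operatorname{Hom}(\Z^d,\mathbb{C}^*)$, and the kernels of these characters form the \emph{toric arrangement} of $X$. At a point $p$ of the torus we have the \emph{local list} $X_p:=\{v\in X\mid v(p)=1\}$. The local activities of \cite{DM} are modelled on the activities computed inside these lists.

Finally, $X$ generates the \emph{zonotope} $Z:=\sum_{v\in X}[0,v]$. For positive integers $s$ we have $G(sZ)=\sum_{i=0}^d g_i(Z)s^i$, and by a theorem of Stanley \cite{St}
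\begin{equation}\label{eq:stanley}
g_i(Z)=\sum_{\substack{I\subseteq X\text{ independent}\\ |I|=i}}m(I).
\end{equation}
This is a specialization of the arithmetic Tutte polynomial \cite{DM2}. In particular $\vol(Z)=g_d(Z)$ is the sum of the multiplicities of the bases.

\section{Towards the counterexample}

Throughout this section and the next one, $r\geq2$ and $k\geq2$ are integers, and
$$
q:=r+1,\qquad n:=k+1.
$$

\subsection{The price of a hole}

Suppose that $K$ misses one class modulo $r$. Discrete monotonicity would force it to miss at least $(q/r)^k$ classes modulo $q$. Let us see how many missing classes convexity gives directly.

We quote a theorem of Lov\'asz (\cite{Lo}; proofs are in \cite{BCCZ}). Given a lattice of full rank in $\R^k$, every convex body with no lattice point in its interior lies in a polyhedron $M=P+L$ with the same property, such that $L$ is a subspace spanned by lattice vectors, $P$ is a polytope of dimension $k-\dim L\geq1$, and every facet of $M$ has a lattice point in its relative interior.

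\begin{Lem}\label{lem:price}
A compact convex set $K\subseteq\R^k$ disjoint from $r\Z^k$ misses at least $k+1$ classes modulo $q$.
\end{Lem}
\begin{proof}
Apply the theorem to the lattice $r\Z^k$ and to a small closed neighborhood of $K$. Then $K$ lies in the interior of $M=P+L$. With $p:=\dim P$, we can choose points $b_0,\dots,b_p\in r\Z^k$ in the relative interiors of distinct facets.

Let $a\in\Z^k$ be congruent modulo $q$ to $b_j+w$, for some $w\in L\cap\Z^k$. Writing $a-w=b_j+qu$ we get
$$
\frac{r}{q}(a-w)+\frac1q\,b_j=b_j+ru\in r\Z^k.
$$
If $a$ were interior to $M$, or equal to some $b_i$ with $i\neq j$, the left hand side would be interior to $M$, which is impossible. So $K$ misses all the classes of the points $b_j+w$, and different $j$ give different classes. Since $L\cap\Z^k$ is a direct summand of $\Z^k$, each $j$ gives $q^{k-p}$ classes. Finally $(p+1)q^{k-p}\geq k+1$.
\end{proof}

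The convex combination used here comes from Malikiosis's treatment of two bodies \cite{Ma}; a similar device appears in \cite{GMR}.

This bound is only linear in $k$, while $(q/r)^k$ is exponential. Our task is to attain it. For this we must choose a representative in all but $k+1$ classes modulo $q$, in such a way that the convex hull of the chosen points avoids $r\Z^k$.

\subsection{Local lists}

It is convenient to work in the hyperplane
$$
E:=\{x\in\R^n\mid x_1+\dots+x_n=r\}.
$$
Forgetting the last coordinate identifies $E$ with $\R^k$, $E\cap\Z^n$ with $\Z^k$, and $E\cap r\Z^n$ with $r\Z^k$. The classes modulo $q$ become the $q^k$ vectors $c\in(\Z/q\Z)^n$ with sum $r=-1$. We call \emph{exceptional} the $n$ classes $-e_1,\dots,-e_n$.

Fix a class $c$. For $h\in\Z$, let $z^h$ be the integer vector that reduces to $c$ and has entries in $[h,h+q-1]$, and let $s_h$ be the sum of its entries. We pass from $z^h$ to $z^{h+1}$ by adding $q$ to the entries equal to $h$. So the sequence $s_h$ is nondecreasing, unbounded in both directions, and congruent to $r$ modulo $q$. Since $s_0\geq0$, we have $s_0\geq r$. Hence there is a unique $h$ with
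$$
s_h<r\leq s_{h+1},
$$
and it satisfies $h\leq-1$. We call it the \emph{level} of $c$, and we set
$$
z:=z^h,\qquad X_c:=\{i\in[n]\mid z_i=h\},\qquad f:=(r-s_h)/q.
$$
We call $X_c$ the \emph{local list} of $c$. The number $f$ is an integer with $1\leq f\leq|X_c|$, and for every $F\subseteq X_c$ with $|F|=f$ the point $z+q\one_F$ lies in $E$ and represents $c$.

\begin{Rem}
Let $\zeta:=e^{2\pi\sqrt{-1}/q}$. The class $c$ corresponds to the torsion point $(\zeta^{c_1},\dots,\zeta^{c_n})$ of the translated torus $t_1\cdots t_n=\zeta^{-1}$, on which the coordinates form a circuit. Then $X_c$ lists the hypersurfaces $t_i=\zeta^h$ through that point, in analogy with $X_p$. Geometrically, the points $z+q\one_F$ are the shortest representatives of $c$ in $E$.
\end{Rem}

\subsection{Local activity}

We read the indices cyclically. If $x\in\R^n$ has at least two nonzero entries and $x_i\neq0$, the \emph{predecessor} of $i$ in $x$ is the first of the indices $i-1,i-2,\dots,i-n+1$ at which $x$ is nonzero. Taking predecessors is a permutation of the support of $x$.

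Let $c$ be a class that is not exceptional. If its level is at most $-2$, we declare all the elements of $X_c$ \emph{active}.

Suppose now that the level is $-1$. The entries of $z$ are then $-1$ on $X_c$ and nonnegative elsewhere, and their sum is $-1-(f-1)q$. As $z\neq-e_i$, its support has at least two elements. Call $a$ the smallest one and $b$ the largest one, so that $b$ is the predecessor of $a$. We scan $X_c$ in increasing order, with the following rule.
\begin{quote}
An element is \emph{active} if its predecessor in $z$ belongs to $X_c$ and has not been declared active so far. There is one exception: if $a$ is active, then $b$ is not.
\end{quote}
In particular $a$ is active if and only if both $a$ and $b$ belong to $X_c$.

\begin{Lem}\label{lem:active}
Let $c$ be a class of level $-1$ that is not exceptional, let $i\in X_c$, and let $j$ be the predecessor of $i$ in $z$.
\begin{enumerate}
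\item If $i$ is active, then $j$ belongs to $X_c$ and is not active.
\item If $i$ is not active, then either $z_j>0$, or $j$ is active and $j<i$, or $i=b$ and $a$ is active.
\item There are at least $f$ active elements.
\end{enumerate}
\end{Lem}
\begin{proof}
If $i\neq a$ then $j<i$, so the status of $j$ is final when $i$ is scanned, and (1) and (2) restate the rule. Suppose $i=a$, so that $j=b$. If $a$ is active, then $b\in X_c$, and $b$ is not active by the exception. If $a$ is not active, then $b\notin X_c$, i.e. $z_b>0$.

For (3), let $\alpha$ be the number of active elements and $\beta$ the number of positive entries of $z$. Let $\delta:=1$ if $a$ is active, and $\delta:=0$ otherwise. Looking at the sum of the entries of $z$ we find
$$
|X_c|\geq\beta+1+(f-1)q.
$$
On the other hand, distinct indices have distinct predecessors, so (2) gives $|X_c|-\alpha\leq\beta+\alpha+\delta$. Therefore
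$$
2\alpha\geq1+(f-1)q-\delta.
$$
If $f=1$, then either $\delta=0$ and this gives $\alpha\geq1$, or $\delta=1$ and $a$ is active. If $f\geq2$, then $2\alpha\geq3(f-1)\geq2f-1$, hence $\alpha\geq f$.
\end{proof}

\section{Failure of discrete monotonicity}

\subsection{The polytope}

For every class $c$ that is not exceptional, let $F_c$ consist of the $f$ smallest active elements of $X_c$. They exist by Lemma \ref{lem:active}(3) at level $-1$, and because $f\leq|X_c|$ at the other levels. We set
$$
x(c):=z+q\one_{F_c},\qquad K_{r,k}:=\conv\{x(c)\mid c\text{ is not exceptional}\},
$$
and we regard $K_{r,k}\subseteq E$ as a lattice polytope in $\R^k$. Here is our main result.

\begin{Thm}\label{thm:main}
For all $r,k\geq2$, the lattice polytope $K=K_{r,k}$ has dimension $k$, and
\begin{enumerate}
\item $K\cap r\Z^k=\emptyset$;
\item $(K-K)\cap(r+1)\Z^k=\{0\}$;
\item $K$ has exactly $(r+1)^k-(k+1)$ integer points, all distinct modulo $r+1$.
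\end{enumerate}
Consequently $\nu_{r+1}(K)>\nu_r(K)$ whenever $(1+1/r)^k>k+1$. In particular, the discrete monotonicity property fails in every rank $k\geq4$.
\end{Thm}

Property (2) is not needed for the counterexample. It shows that one cannot rescue the reduction by asking for monotonicity only among the bodies that pack modulo the larger modulus.

Two examples may help before we give the proof.

\begin{Ex}
Let $r=k=2$. The three permutations of $(1,1,0)$ represent the classes of level $-2$. The vectors $z=(-1,-1,1)$, $(1,-1,-1)$ and $(-1,1,-1)$ have level $-1$, and their active elements are $2$, $3$ and $1$ respectively. They give the points $(-1,2,1)$, $(1,-1,2)$ and $(2,1,-1)$.

So $K_{2,2}$ is the triangle with vertices $(-1,2)$, $(1,-1)$, $(2,1)$. It has six integer points, none of them in $2\Z^2$. Here $\nu_2=3/4>6/9=\nu_3$, in agreement with \cite{Xu}.
\end{Ex}

\begin{Ex}
Let $r=2$ and $k=4$. Write each of the $81$ classes as a vector in $\{-1,0,1\}^5$. The sum of the entries is $5$, $2$, $-1$ or $-4$, for $1$, $30$, $45$ and $5$ classes respectively. The first $31$ classes have level $-2$, and the others have level $-1$.

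Among the classes with sum $-1$, five are exceptional. Each of the other $40$ has, once the zeros are deleted, two cyclically consecutive entries $-1$, and hence an active element. For instance $z=(-1,1,-1,1,-1)$ gives $x(c)=(2,1,-1,1,-1)$. When the sum is $-4$ we have $f=2$. For instance $z=(-1,-1,0,-1,-1)$ gives $x(c)=(2,-1,0,2,-1)$.

We obtain $76$ points, and the theorem says that
$$
\nu_3(K_{2,4})-\nu_2(K_{2,4})\geq\frac{76}{81}-\frac{15}{16}=\frac1{1296}.
$$
\end{Ex}

\subsection{Lexicographic inequalities}

For $v\in\R^n$ write $v\prec0$ (resp. $v\succ0$) if $v\neq0$ and its first nonzero entry is negative (resp. positive). Both conditions define convex sets. For $i\in[n]$ consider the affine map
$$
\Phi_i(x):=(x_i-r,\ x_{i-1},\ x_{i-2},\ \dots,\ x_{i-n+1}).
$$
Thus $\Phi_i(x)\prec0$ means that either $x_i<r$, or $x_i=r$ and $i$ has a predecessor carrying a negative entry.

\begin{Lem}\label{lem:inside}
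Every $y\in K_{r,k}$ satisfies $\Phi_i(y)\prec0$ for all $i$.
\end{Lem}
\begin{proof}
By convexity it is enough to consider $x=x(c)$. Its entries are at most $h+q\leq r$, and $x_i=r$ happens only when $h=-1$ and $i\in F_c$. In this case $x$ and $z$ have the same support, hence the same predecessors. By Lemma \ref{lem:active}(1) the predecessor $j$ of $i$ lies in $X_c\setminus F_c$, so $x_j=-1$.
\end{proof}

\begin{Lem}\label{lem:hollow}
No point $x\in E\cap r\Z^n$ satisfies $\Phi_i(x)\prec0$ for all $i$.
\end{Lem}
\begin{proof}
Suppose that $x$ does. Then all its positive entries are equal to $r$, and each of them has a predecessor carrying an entry at most $-r$. These predecessors are distinct, so the entries of $x$ have sum at most $0$. But their sum is $r$.
\end{proof}

This argument is a weak form of the cycle lemma \cite{DvM}. Lattice-free simplices with a cyclic symmetry were used, for a different purpose, in \cite{MSW}.

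The next lemma is the reason for taking the \emph{smallest} active elements.

\begin{Lem}\label{lem:packing}
There are no $y,y'\in K_{r,k}$ with $y-y'\in q\Z^n\setminus\{0\}$.
\end{Lem}
\begin{proof}
Suppose that $y=y'+qu$ with $u\in\Z^n\setminus\{0\}$. Let $U^+$ and $U^-$ be the sets of indices where $u$ is positive and negative. Both are nonempty, since $u$ has sum $0$. Let $i$ be the smallest index in $U^+\cup U^-$. Exchanging $y$ and $y'$ if necessary, we can assume that $i\in U^+$.

The entries of a point $x(c)$ lie in $[h,h+q]$. The value $h+q$ is taken exactly on $F_c$, and the value $h$ exactly on $X_c\setminus F_c$. In particular, two entries of a point of $K_{r,k}$ differ by at most $q$. For $v\in U^+$ and $w\in U^-$ we get
$$
2q\leq q(u_v-u_w)=(y_v-y_w)+(y'_w-y'_v)\leq2q.
$$
Hence $u_v=1$, $u_w=-1$ and $y'_w-y'_v=q$.

Write $y'$ as a convex combination, with positive coefficients, of points $x(c)$, and let $x=x(c)$ be any of them. Then $x_w-x_v=q$ for all $v\in U^+$ and $w\in U^-$, so
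$$
U^-\subseteq F_c\qquad\text{and}\qquad U^+\subseteq X_c\setminus F_c.
$$
Thus $i\in X_c\setminus F_c$, while $F_c$ contains an index larger than $i$. By the choice of $F_c$, the element $i$ is not active, and every active element smaller than $i$ belongs to $F_c$. It follows that $c$ has level $-1$, and that $i\neq b$.

Consider now the vector $x+qu$. Its entries on $X_c$ are $-1$ or $r$, and it agrees with $z$ elsewhere, so it has the same support as $z$. Its $i$-th entry is $r$. Let $j$ be the predecessor of $i$. By Lemma \ref{lem:active}(2) there are two cases. If $z_j>0$, then $j\notin X_c$ and $(x+qu)_j=z_j$. If $j$ is active and $j<i$, then $j\in F_c$ and $u_j=0$, so $(x+qu)_j=r$. In both cases this entry is positive, and therefore
$$
\Phi_i(x+qu)\succ0.
$$
Taking the convex combination, we obtain $\Phi_i(y)=\Phi_i(y'+qu)\succ0$. This contradicts Lemma \ref{lem:inside}.
\end{proof}

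\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:inside} and \ref{lem:hollow} give (1), and Lemma \ref{lem:packing} gives (2). By (2) the integer points of $K$ are distinct modulo $q$. There are at least $q^k-(k+1)$ of them by construction, and at most this many by Lemma \ref{lem:price}. This is (3). The integer points of a hyperplane meet at most $q^{k-1}<q^k-(k+1)$ classes, so $K$ has dimension $k$.

By (1) and (3) we have
\begin{equation}\label{eq:densities}
\nu_r(K)\leq1-\frac1{r^k},\qquad\nu_{r+1}(K)=1-\frac{k+1}{(r+1)^k}.
\end{equation}
The second number exceeds the first one as soon as $(1+1/r)^k>k+1$. For $r=2$ this holds for all $k\geq4$.
\end{proof}

\subsection{Products and symmetric bodies}

The gap in \eqref{eq:densities} is small, but it can be amplified. The failure is also not due to a lack of symmetry.

\begin{Thm}\label{thm:strong}
\begin{enumerate}
\item For every $r\geq2$ and every $0<\varepsilon<1$ there is a full-dimensional lattice polytope $K$, in some dimension, with $\nu_r(K)<\varepsilon$ and $\nu_{r+1}(K)>1-\varepsilon$.
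\item For every $d\geq7$ there is a full-dimensional lattice polytope $K=-K$ in $\R^d$ with $\nu_3(K)>\nu_2(K)$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (1), let $N:=\lceil r^k\log(1/\varepsilon)\rceil$, and let $K$ be the product of $N$ copies of $K_{r,k}$. The proportions $\nu_s$ are multiplicative, so \eqref{eq:densities} gives
$$
\nu_r(K)\leq(1-r^{-k})^N<\varepsilon,\qquad\nu_{r+1}(K)\geq1-\frac{N(k+1)}{(r+1)^k}.
$$
The last expression tends to $1$ as $k\to\infty$.

For (2), let $k:=d-1$, and let $K$ be the convex hull of
$$
K_{2,k}\times\{1\},\qquad[-1,1]^k\times\{0\},\qquad(-K_{2,k})\times\{-1\}.
$$
The slices of $K$ at heights $\pm1$ are $\pm K_{2,k}$, so $K$ misses the class of $e_d$ modulo $2$. Modulo $3$ it misses $d$ classes at each of these two heights, and none at height $0$. Hence $\nu_2(K)\leq1-2^{-d}$ and $\nu_3(K)=1-2d\cdot3^{-d}$. It remains to observe that $2d<(3/2)^d$ for $d\geq7$.
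\end{proof}

\section{The translation problem}

Say that the sets $K_1,\dots,K_n\subseteq\R^d$ are \emph{separated modulo $r$} if $(K_i-K_j)\cap r\Z^d=\emptyset$ for all $i\neq j$. Let $q\geq r$ be positive integers. Malikiosis \cite{Ma} asked whether convex bodies that are separated modulo $r$ can always be moved, each one by an integer vector, so as to become separated modulo $q$. He showed that this is possible for two bodies.

\begin{Thm}\label{thm:translation}
Given $r$ and $q$, the answer is positive for all families of convex bodies in all dimensions if and only if $r$ divides $q$. For $r=2$ and $q=3$ it is already negative for four bodies in $\R^3$.
\end{Thm}

The idea is that a list of vectors can behave very differently modulo $q$ and modulo $r$, a behavior that its multiplicities record. The proof rests on the following criterion.

\begin{Lem}\label{lem:criterion}
Let $W_1,\dots,W_{q+1}$ be rational subspaces of $\R^d$, let $y_1,\dots,y_{q+1}\in\Z^d$, and let $\phi$ be an integer linear form. Suppose that, for all $i<j$, the sum $W_i+W_j$ is the kernel of a primitive integer linear form $\phi_{ij}$ such that
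$$
\phi_{ij}\equiv\pm\phi\pmod q\qquad\text{and}\qquad\phi_{ij}(y_i-y_j)\not\equiv0\pmod r.
$$
Then there are $q+1$ convex bodies in $\R^d$ that are separated modulo $r$, and no integer translates of which are separated modulo $q$.
\end{Lem}
\begin{proof}
Let $P_i$ be the closed parallelepiped spanned by a basis of $q(W_i\cap\Z^d)$. Let $U$ be a ball centered at the origin on which $|\phi_{ij}|<1/2$ for all $i<j$, and set $K_i:=y_i+P_i+U$. The values of $\phi_{ij}$ on $K_i-K_j$ differ from the integer $\phi_{ij}(y_i-y_j)$ by less than $1$, so none of them is a multiple of $r$. Hence the $K_i$ are separated modulo $r$.

Translating the bodies replaces the $y_i$ by other integer points $y_i'$. Two of the $q+1$ integers $\phi(y'_i)$ agree modulo $q$, say those with indices $i<j$. Then $q$ divides $\phi_{ij}(y_i'-y_j')$. Since $\phi_{ij}$ is primitive, there is $u\in\Z^d$ with $y'_i-y'_j-qu\in W_i+W_j$. In other words
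$$
(y'_i+w_i)-(y'_j+w_j)\in q\Z^d
$$
for some $w_i\in W_i$ and $w_j\in W_j$. After subtracting vectors of $q\Z^d$ we can assume that $w_i\in P_i$ and $w_j\in P_j$. So the translates are not separated modulo $q$.
\end{proof}

\begin{Ex}\label{ex:rods}
Let $W_1,\dots,W_4$ be the lines in $\R^3$ spanned by
$$
v_1=(1,2,0),\quad v_2=(0,1,2),\quad v_3=(2,0,1),\quad v_4=(1,1,1).
$$
The four bases of this list have multiplicities $9,3,3,3$. So the list stays in general position modulo $2$, and it collapses into a plane modulo $3$. The cross products of the pairs give
\begin{gather*}
\phi_{12}=(4,-2,1),\qquad\phi_{13}=(2,-1,-4),\qquad\phi_{23}=(1,4,-2),\\
\phi_{14}=(2,-1,-1),\qquad\phi_{24}=(-1,2,-1),\qquad\phi_{34}=(-1,-1,2).
\end{gather*}
These forms are primitive, and congruent to $\pm(1,1,1)$ modulo $3$. Take $y_1=e_2$, $y_2=e_3$, $y_3=e_1$ and $y_4=0$. In the order displayed, the numbers $\phi_{ij}(y_i-y_j)$ are $-3,-3,-3,-1,-1,-1$. All of them are odd, so the lemma applies with $r=2$ and $q=3$.
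\end{Ex}

\begin{proof}[Proof of Theorem \ref{thm:translation}]
If $r$ divides $q$ no translation is needed, and the last assertion is Example \ref{ex:rods}. Suppose that $r$ does not divide $q$. Let $d:=1+\binom{q+1}2$, and name the coordinates of $\R^d$ as $x_0$ and $x_{ij}$, for $1\leq i<j\leq q+1$. Set
$$
\phi:=x_0,\qquad\phi_{ij}:=x_0+q\,x_{ij}.
$$
The forms $\phi_{ij}$ are primitive and linearly independent. (They form a molecule, with $m(A)=q^{|A|-1}$ for $A\neq\emptyset$.)

Let $W_i$ be the common kernel of the forms having $i$ as one of their two indices. The annihilator of $W_i+W_j$ is the intersection of the annihilators of $W_i$ and $W_j$, and by independence it is spanned by $\phi_{ij}$. Let $y_i$ have coordinates $x_{ij}=1$ for $j>i$, and all the others equal to $0$. Then $\phi_{ij}(y_i-y_j)=q$ for $i<j$, which is not a multiple of $r$. We conclude by Lemma \ref{lem:criterion}.
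\end{proof}

\section{Ehrhart coefficients of zonotopes}

Let $\sigma_i$ denote the $i$-th elementary symmetric polynomial. Bey, Henk, Henze and Linke \cite{BHHL} asked when the Ehrhart coefficients of a lattice polytope are bounded by the numbers $\sigma_i(\ell_1,\dots,\ell_d)$. For $i=d$ this is Theorem \ref{thm:minkowski}, and for $i=d-1$ and symmetric polytopes it was proved in \cite{HSW}.

They showed that the bound can fail for $i=d-2$, and that it holds for parallelepipeds. For arbitrary lattice zonotopes they obtained it up to a factor $d!/i!$, or $\binom di(d-i)^{(d-i)/2}$. We remove this factor.

\begin{Thm}\label{thm:zonotope}
Let $Z$ be the zonotope of a list $X$ in $\Z^d$ that spans $\R^d$. Then
$$
g_i(Z)\leq\sigma_i\big(\ell_1(Z),\dots,\ell_d(Z)\big)\qquad\text{for all }0\leq i\leq d.
$$
\end{Thm}

\begin{Ex}
For a box with integer sides $a_1\geq\dots\geq a_d$ we have $\ell_j=a_j$ and $G(sZ)=\prod_j(1+a_js)$, so equality holds for every $i$.

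For $X=(e_1,e_2,e_3,e_1+e_2+e_3)$, formula \eqref{eq:stanley} gives $G(sZ)=1+4s+6s^2+4s^3$. Here $Z-Z$ is defined by $|x_i|\leq2$ and $|x_i-x_j|\leq2$. So $\ell_1=\ell_2=\ell_3=2$, and the bounds are the coefficients of $1+6s+12s^2+8s^3$.
\end{Ex}

We first bound the contribution of a single basis, and then we average over the bases, counted with multiplicity. Write $\ell_j:=\ell_j(Z)$. For an independent sublist $I$ with span $L$ we set
$$
\Pi(I):=\prod_{s=1}^{|I|}\frac1{\lambda_s\big((Z-Z)\cap L\big)},
$$
so that $\Pi(\emptyset)=1$.

\subsection{The molecular case}

The following estimate is contained in the proof given in \cite{BHHL} for parallelepipeds. We include a short direct argument.

\begin{Lem}\label{lem:molecule}
For every basis $B\subseteq X$ we have
$$
\sum_{I\subseteq B,\ |I|=i}\Pi(I)\leq\sigma_i(\ell_1,\dots,\ell_d).
$$
\end{Lem}
\begin{proof}
Use the norm with unit ball $Z-Z$. Set $V_0:=\{0\}$, and obtain $V_j$ from $V_{j-1}$ by adjoining a shortest integer vector outside $V_{j-1}$. This vector has norm $1/\ell_j$.

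We number the elements of $B$, starting from $b_d$ and going down, in such a way that $b_j,\dots,b_d$ give a basis of $\R^d/V_{j-1}$ for each $j$. This is possible because $b_{j+1},\dots,b_d$ are independent modulo $V_{j-1}$, and $B$ spans.

Let $I=\{b_{j_1},\dots,b_{j_i}\}$ with $j_1<\dots<j_i$, and let $L$ be its span. The vectors $b_{j_s},\dots,b_{j_i}$ are independent modulo $V_{j_s-1}$, so $\dim(L\cap V_{j_s-1})\leq s-1$. Hence, among any $s$ independent integer vectors of $L$, one lies outside $V_{j_s-1}$ and has norm at least $1/\ell_{j_s}$. This shows that $\Pi(I)\leq\ell_{j_1}\cdots\ell_{j_i}$, and we sum over $I$.
\end{proof}

\subsection{The general case}

The next lemma distributes the multiplicity of an independent sublist among the bases that contain it.

\begin{Lem}\label{lem:contraction}
For every independent sublist $I\subseteq X$ we have
$$
m(I)\vol(Z)\leq\Pi(I)\sum_{\substack{B\text{ basis}\\ I\subseteq B}}m(B).
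$$
\end{Lem}
\begin{proof}
Let $L$ be the span of $I$, and let $\pi:\R^d\to\R^d/L$ be the projection. The bases $B\supseteq I$ correspond to the bases $\pi(B\setminus I)$ of the contraction $\pi(X\setminus I)$, whose zonotope is $\pi(Z)$. In a basis of $\Z^d$ extending a basis of $L\cap\Z^d$, the matrix of $B$ is block triangular, so $m(B)=m(I)\,|\det\pi(B\setminus I)|$. Summing over $B$ we get
\begin{equation}\label{eq:contraction}
\sum_{B\supseteq I}m(B)=m(I)\vol(\pi(Z)).
\end{equation}

Every section $S=Z\cap(x+L)$ satisfies $S-S\subseteq(Z-Z)\cap L$. By Theorem \ref{thm:minkowski}, applied in $L$, its volume is at most $\Pi(I)$. Fubini's theorem then gives $\vol(Z)\leq\Pi(I)\vol(\pi(Z))$. We multiply by $m(I)$ and use \eqref{eq:contraction}.
\end{proof}

Identity \eqref{eq:contraction} is also used in \cite{BHHL}, together with a lower bound for the volume of the projection in terms of its own successive minima. Bounding the sections instead is what avoids the loss.

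\begin{proof}[Proof of Theorem \ref{thm:zonotope}]
By \eqref{eq:stanley} and Lemmas \ref{lem:contraction} and \ref{lem:molecule},
$$
g_i(Z)\vol(Z)\leq\sum_{B\text{ basis}}m(B)\sum_{I\subseteq B,\ |I|=i}\Pi(I)\leq\sigma_i(\ell_1,\dots,\ell_d)\sum_{B\text{ basis}}m(B).
$$
The last sum is equal to $\vol(Z)$.
\end{proof}

\section{A remark on the Betke--Henk--Wills conjecture}

Let $q\geq r$, and let $K_1,\dots,K_n\subseteq\R^k$ be convex bodies that are separated modulo $r$ and satisfy $(K_i-K_i)\cap q\Z^k=\{0\}$. Both discrete monotonicity and a positive answer to the translation problem would have given
\begin{equation}\label{eq:many}
G(K_1)+\dots+G(K_n)\leq q^k.
\end{equation}
Applied to parallel sections of a body, this inequality yields \eqref{eq:bhw} when the factors on the right hand side take just the two values $q$ and $r$.

Our examples do not contradict \eqref{eq:many}. If we add to $K_{r,k}$ a small body around a point of the missing class, the total is only $q^k-k$. They show instead that \eqref{eq:many} cannot be proved by comparing each body separately with its residues modulo $r$, nor by translating the bodies apart.

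Two questions on monotonicity also remain. The first one concerns rank three, where, by Lemma \ref{lem:price}, a counterexample for $r$ and $r+1$ would have to miss at least two classes modulo $r$. The second one is whether $\nu_q\leq\nu_r$ holds for all convex bodies when $q\geq r+2$.

\end{document}
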